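\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\DeclareMathOperator\id{id}
\DeclareMathOperator\Spa{Spa}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Mat{Mat}
\renewcommand{\phi}{\varphi}
\newcommand{\adm}{{\rm adm}}
\newcommand{\FF}{{\rm FF}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Qscr}{\mathscr{Q}}
\newcommand{\Rscr}{\mathscr{R}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\boldB}{\mathbb{B}}
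\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Pbb}{\mathbb{P}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title[The geometry of the admissible locus]{The geometry of the admissible locus of a family of $(\phi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the open subspace over which a family of $(\phi,\Gamma)$-modules comes from a family of Galois representations. We prove that it is relatively Stein. On an irreducible projective curve, if it is not empty, its complement has only finitely many points of rank one. Their number, counted with positive local multiplicities, is given by a Riemann--Roch formula.
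\end{abstract}
\maketitle

\section{Introduction}

In \cite{Hellmann}, Hellmann attached to a family $\Ncal$ of $(\phi,\Gamma)$-modules on a reduced adic space $X$ its \emph{admissible locus} $X^\adm$. This is the largest open subspace over which $\Ncal$ lies in the image of the functor of Berger and Colmez \cite{BergerColmez}. He proved that it is partially proper over $X$ and commutes with base change. By a theorem of Kedlaya and Liu \cite{KedlayaLiu}, its rigid analytic points are those at which $\Ncal$ is \'etale. Even if all rigid fibers are \'etale, $X^\adm$ can be smaller than $X$, as Chenevier observed \cite[Remarque 4.2.10]{BergerColmez}.

These facts say little about the shape of $X^\adm$. We show that its complement behaves like a divisor, although in general it is not Zariski closed and need not contain a rigid point.

Let $K$ be any complete non-archimedean extension of $\Q_p$ and let $G_K$ be its absolute Galois group. By a family of $(\phi,\Gamma)$-modules we mean a family of $G_K$-equivariant vector bundles on the Fargues--Fontaine curve $\FF$. For $K$ finite over $\Q_p$ this includes the families considered in \cite{Hellmann}, see Section \ref{secfam}.

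\begin{theo}\label{thmA}
Let $\Ncal$ be a family of $(\phi,\Gamma)$-modules on an adic space $X$ locally of finite type over $\Q_p$, not necessarily reduced.\\
\noindent{\rm (i)} There is an open and partially proper subspace $X^\adm\subset X$ such that a morphism $f:X'\to X$ of such spaces factors through $X^\adm$ if and only if $f^*\Ncal$ comes from a family of $G_K$-representations.\\
\noindent{\rm (ii)} The inclusion $X^\adm\to X$ is relatively Stein: if $X$ is affinoid, then $X^\adm$ is the union of open affinoids $U_1\subset U_2\subset\dots$ such that $U_{n+1}$ contains the closure of $U_n$ in $X$ and $\Ocal(U_{n+1})\to\Ocal(U_n)$ has dense image.\\
\noindent{\rm (iii)} If $X$ is normal and $X^\adm$ contains the complement of a Zariski closed subset of codimension at least two, then $X^\adm=X$.
\end{theo}

For $K$ finite and $X$ reduced, (i) is Hellmann's theorem. Parts (ii) and (iii) strengthen it in that case as well. By Kiehl's theorem \cite{Kiehl}, (ii) implies that coherent sheaves on $X^\adm$ have no higher direct images on $X$.

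On curves we can count the missing points. If $X$ is a projective curve, then the groups $H^i(X,\Ncal)$ are coherent sheaves on $\FF$, and we put
\begin{equation}\label{defc}
c(X,\Ncal)=\deg H^1(X,\Ncal)-\deg H^0(X,\Ncal)\in\Z.
\end{equation}
This integer plays the role of a second Chern number on $X\times\FF$. For the affinoid curves in the next theorem we define $c(X,\Ncal)$ by a Fredholm determinant.

\begin{theo}\label{thmB}
Let $\Ncal$ be a family of $(\phi,\Gamma)$-modules on a reduced space $X$ of pure dimension one. Assume either that $X$ is irreducible and projective and one rigid fiber of $\Ncal$ is \'etale, or that $X$ is affinoid and its Shilov boundary lies in $X^\adm$.\\
\noindent{\rm (i)} The set $\Sigma$ of rank one points of $X\smallsetminus X^\adm$ is finite.\\
\noindent{\rm (ii)} Every $x\in\Sigma$ has a multiplicity $m_x\in\Z_{\geq1}$, which depends only on the germ of $(X,\Ncal)$ at $x$ in the Berkovich topology, and
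\[\sum_{x\in\Sigma}m_x=c(X,\Ncal).\]
In particular $c(X,\Ncal)\geq0$, with equality if and only if $\Ncal$ comes from a family of $G_K$-representations.
\end{theo}

Together the two theorems give a numerical description of the image of the Berger--Colmez functor over a projective base.

\begin{cor}\label{corC}
Let $X\subset\Pbb^N_{\Q_p}$ be smooth, projective and connected, of positive dimension, and let $\Ncal$ be a family of $(\phi,\Gamma)$-modules on $X$.\\
\noindent{\rm (i)} The subspace $X^\adm$ is empty or dense.\\
\noindent{\rm (ii)} Let $Z\subset X$ be a curve obtained by taking successive smooth hyperplane sections. Then $\Ncal$ comes from a family of $G_K$-representations if and only if it is \'etale at one rigid point of $Z$ and $c(Z,\Ncal|_Z)=0$.
\end{cor}

As an example, consider the two-dimensional semi-stable representations of $G_{\Q_p}$ of even weight $k\geq4$, parametrized by $\Lcal\in\Pbb^1$. We find that for all $p$ and $k$ they fail to form an analytic family at exactly $(k-2)/2$ points, counted with multiplicity. For $p\geq5$ and $k\leq p+1$ these are the points at which the reductions computed by Breuil--M\'ezard \cite{BM} and Chitrao--Ghate \cite{CG} vary. The closest earlier result that we know is due to Rozensztajn \cite{Roz}. For certain one-parameter families of two-dimensional representations of $G_{\Q_p}$, she bounds the complexity of the locus with a given reduction by a Hilbert--Samuel multiplicity. Our proofs use neither deformation rings nor residual representations.

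For Theorem \ref{thmA} we construct enough global sections of the Galois representation on $X^\adm$ to prove holomorphic convexity. For Theorem \ref{thmB} we push forward to $\FF$, in the spirit of the proof of Drinfeld's lemma, and locate $\Sigma$ in the spectrum of a matrix over Colmez's skew field \cite{Colmez}. We do not describe those components of the complement of $X^\adm$ that reach the boundary of an affinoid curve, and we define multiplicities only in dimension one. The results of \cite{Hellmann} on the \'etale locus and on tubes are not used.

\section{Period rings and $\phi$-modules}

\subsection{The period rings}
Let $C$ be the completion of an algebraic closure of $K$, and let $\FF=Y/\phi^\Z$ be the adic Fargues--Fontaine curve of $C^\flat$. Fix a rational number $1<r<p$. In the notation of \cite[\S2]{KP} we put
\[B=\tilde{\mathcal R}_C^{[r/p,r]},\qquad B'=\tilde{\mathcal R}_C^{[r/p,r/p]}.\]
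These are the Banach algebras of a fundamental annulus in $Y$ and of one of its boundary circles. Let $\beta:B\to B'$ be restriction, and let $\alpha:B\to B'$ be Frobenius followed by restriction. Both maps are contractive and injective, and $\FF$ is obtained from $\Spa B$ by gluing along them. The map $\theta:B\to C$ defines a point $\infty\in\FF$ in the interior of the annulus.

We use the following facts, see \cite{FF}, \cite[II.2]{FS} and \cite{Kedlaya}.
\begin{itemize}
\item The ring $B$ is a principal ideal domain, $B'$ is a domain, and both are strongly noetherian. In particular $\alpha$ and $\beta$ are flat.
\item A vector bundle on $\FF$ is a finite free $B$-module $G$ with an isomorphism $\Phi:\alpha^*G\to\beta^*G$. Its cohomology is computed by the complex $\Phi\alpha^*-\beta^*:G\to\beta^*G$.
\item Every vector bundle is a direct sum of stable bundles $\Ocal(\lambda)$ of slopes $\lambda\in\Q$. We have $H^0(\Ocal)=\Q_p$. The space $H^1(\Ocal(\lambda))$ vanishes for $\lambda\geq0$ and is infinite-dimensional over $\Q_p$ for $\lambda<0$.
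\end{itemize}
In particular the sequence
\begin{equation}\label{fund}
0\longrightarrow\Q_p\longrightarrow B\xrightarrow{\ \beta-\alpha\ }B'\longrightarrow0
\end{equation}
is exact. Every Banach space over $\Q_p$ is isomorphic to a space $c_0(I,\Q_p)$ of null families. Hence short exact sequences of such spaces split, and they stay exact under completed tensor products. We fix a continuous linear section $s:B'\to B$ of $\beta-\alpha$.

\subsection{Families}\label{secfam}
For a commutative Banach $\Q_p$-algebra $A$ we write $B_A=B\hot A$ and $B'_A=B'\hot A$, and we extend $\alpha,\beta,s$ by $A$-linearity. The Berkovich spectrum of $A$ is denoted by $\Mscr(A)$.

\begin{defn}
(i) A \emph{$\phi$-module over $A$} is a finite projective $B_A$-module $M$ with an isomorphism $\Phi:\alpha^*M\to\beta^*M$. We write $H^0_\phi(M)$ and $H^1_\phi(M)$ for the kernel and cokernel of
\[\partial=\Phi\alpha^*-\beta^*:M\longrightarrow\beta^*M,\]
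and call the elements of $H^0_\phi(M)$ \emph{invariant}.\\
\noindent(ii) We call $M$ \emph{admissible} if $M\cong V\otimes_AB_A$, with the obvious $\Phi$, for a finite projective $A$-module $V$.
\end{defn}

In (ii) we have $V=H^0_\phi(M)$ by \eqref{fund}. If $A$ is a finite extension of $\Q_p$, then $M$ is admissible if and only if the underlying bundle on $\FF$ is trivial, that is, if and only if $M$ is \'etale. We may and do assume that our modules have constant rank, denoted by $d$.

Let $X$ be an adic space locally of finite type over $\Q_p$. A \emph{$\phi$-module on $X$} is a vector bundle $\Ncal$ on $X\times\Spa B$ with an isomorphism $\Phi$ between its two pullbacks to $X\times\Spa B'$. We regard it as a sheaf on $X$. For affinoid $X$ this is the same as a $\phi$-module over $\Ocal(X)$. A \emph{family of $(\phi,\Gamma)$-modules} is a $\phi$-module with a continuous semi-linear action of $G_K$ commuting with $\Phi$. A family $\Vcal$ of $G_K$-representations gives rise to the family $\Vcal\hot B$.

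If $K$ is finite over $\Q_p$, extension of scalars embeds the $(\phi,\Gamma)$-modules over the relative Robba ring fully faithfully into this category, and it takes ${\bf D}^\dagger_{\rm rig}(\Vcal)$ to $\Vcal\hot B$, see \cite[\S\S2 and 4]{KP}. So for these families our admissible locus is the one of \cite{Hellmann}.

For $x\in X$ let $\Hscr(x)$ be the completed residue field and $\Ncal_x$ the fiber over $\Hscr(x)$. They depend only on the rank one generalization of $x$. For $X$ affinoid or projective we therefore work with the associated Berkovich space \cite{Berkovich}. From now on points, neighborhoods and compact subsets are meant in that sense. Open subsets of the Berkovich space correspond to open subspaces that are partially proper over $X$.

\section{Families of $p$-adic Galois representations}

\subsection{The admissible locus}
For a $\phi$-module $\Ncal$ on $X$ we put
\[X^\adm=\{x\in X\mid \Ncal_x\text{ is admissible}\},\qquad \Sigma(\Ncal)=X\smallsetminus X^\adm.\]

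\begin{lem}\label{basis}
Let $M$ be a $\phi$-module over a complete field $L$. The following are equivalent.\\
\noindent{\rm (a)} $M$ is admissible.\\
\noindent{\rm (b)} $M$ and $M^\vee$ are generated by their invariant elements.\\
\noindent{\rm (c)} There are invariant $v_1,\dots,v_d\in M$ and $w_1,\dots,w_d\in M^\vee$ with $\det\langle v_i,w_j\rangle\neq0$.\\
\noindent{\rm (d)} $M_{L'}$ is admissible for some complete extension $L'$ of $L$.
\end{lem}
\begin{proof}
The pairing of two invariant elements lies in $L$. Clearly (a) implies (b) and (d). Reducing modulo a maximal ideal of $B_L$ shows that (b) implies (c). Under (c) the $v_i$ span a free direct summand of rank $d$. They thus form a basis, which gives (a).

Assume (d). An element of $M_{L'}=M\hot_LL'$ lies in $M\hot_LL''$ for a closed $L$-subspace $L''\subset L'$ of countable type. If it is invariant, so are its coefficients with respect to a Schauder basis of $L''$. Hence $H^0_\phi(M)\otimes_LL'$ is dense in $H^0_\phi(M_{L'})$, and likewise for $M^\vee$. As $\det\langle v_i,w_j\rangle$ is continuous and multilinear, (c) for $M_{L'}$ implies (c) for $M$.
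\end{proof}

The next proposition is proved by the approximation method of \cite[Theorem 5.2]{KedlayaLiu}, as in \cite{Hellmann}.

\begin{prop}\label{open}
Let $M$ be a $\phi$-module over an affinoid algebra $A$, and let $X=\Mscr(A)$. Then $X^\adm$ is open. If $X^\adm=X$, then $M$ is admissible.
\end{prop}
\begin{proof}
Let $x\in X^\adm$. The fractions $a/b$ with $a,b\in A$ and $b(x)\neq0$ are dense in $\Hscr(x)$. After shrinking $X$ around $x$, we can therefore find $e_1,\dots,e_d\in M$ and $e_1^*,\dots,e_d^*\in M^\vee$ whose values at $x$ are as close as we wish to an invariant basis of $M_x$ and to its dual basis. Expand the entries of the two matrices
\[\big(\langle e_i,e_j^*\rangle\big)-1,\qquad\big(\langle\Phi\alpha^*e_i,\beta^*e_j^*\rangle\big)-1\]
in fixed bases of the Banach spaces $B$ and $B'$. The coefficients $a_\nu\in A$ tend to zero, and for any given $n$ we can arrange that $|a_\nu(x)|<|p|^n$ for all $\nu$. Only finitely many of them have $\|a_\nu\|>|p|^n$. Using these indices, replace $A$ by $A\langle T_\nu\rangle/(p^nT_\nu-a_\nu)$ with the quotient norm. This is a neighborhood of $x$ on which $\|a_\nu\|\leq|p|^n$ for all $\nu$.

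If $n$ is large, then $e$ is a basis of $M$, and the matrix $P$ of $\Phi$ in this basis satisfies $\epsilon:=\|s\|\,\|P-1\|<1$. The map
\[Z\longmapsto s\big((P-1)\alpha(1+Z)\big)\]
is a contraction of the ball $\|Z\|\leq\epsilon$ in $\Mat_d(B_A)$. Its fixed point satisfies $\beta(1+Z)=P\alpha(1+Z)$, so $e(1+Z)$ is an invariant basis. Hence $X^\adm$ is open.

If $X^\adm=X$, we have shown that the sheaf $\Vcal$ of invariant sections is locally free and that $\Vcal\hot B\to M$ is locally an isomorphism. By Kiehl's theorem $\Vcal$ is associated with a finite projective $A$-module, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thmA}$ {\rm (i)}]
By Proposition \ref{open}, $X^\adm$ is open and partially proper, and over it $\Ncal=\Vcal\hot B$ for the vector bundle $\Vcal$ of invariant sections. The action of $G_K$ restricts to a continuous action on $\Vcal$. Conversely, all fibers of a family of the form $\Vcal\hot B$ are admissible. Finally $X'^\adm=f^{-1}(X^\adm)$ by Lemma \ref{basis} (d).
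\end{proof}

\begin{lem}\label{push}
Let $f:X'\to X$ be finite and flat, and let $\Ncal$ be a $\phi$-module on $X'$. Then $\Sigma(f_*\Ncal)=f(\Sigma(\Ncal))$.
\end{lem}
\begin{proof}
Both sets are closed. It is therefore enough to show, for $X=\Mscr(A)$ and $X'=\Mscr(A')$, that one is empty if and only if the other is. Let $M=\Gamma(X',\Ncal)$ and $V=H^0_\phi(M)$. If $M$ is admissible over $A'$, then it is admissible over $A$. If it is admissible over $A$, then $V$ is a finite $A'$-module and $M=V\otimes_AB_A=V\otimes_{A'}B_{A'}$. So all fibers of $M$ over $X'$ are admissible.
\end{proof}

\begin{prop}\label{crit}
Let $M$ be a $\phi$-module over an affinoid algebra $A$. If $\det M$ is admissible and $H^1_\phi(M)$ is a finitely generated $A$-module, then $M$ is admissible.
\end{prop}
\begin{proof}
Let $x$ be a rigid point. The space $H^1_\phi(M_x)=H^1_\phi(M)\otimes_A\Hscr(x)$ is finite-dimensional. So the bundle on $\FF$ underlying $M_x$ has no negative slope. Its degree is zero because $\det M_x$ is admissible. Hence it is trivial and $H^1_\phi(M_x)=0$. By Nakayama's lemma $H^1_\phi(M)=0$.

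The Banach $A$-module $\beta^*M$ is a direct summand of some $c_0(I,A)$. By the open mapping theorem the surjection $\partial$ thus has a continuous $A$-linear section. It follows that $H^0_\phi(M)\to H^0_\phi(M_x)$ is surjective for every rigid point $x$. The products $v_1\wedge\dots\wedge v_d$ of invariant elements therefore generate the invertible $A$-module $H^0_\phi(\det M)$ modulo every maximal ideal, so they generate it. At any point $y\in\Mscr(A)$ one of these products generates $\det M_y$, and its factors form an invariant basis of $M_y$. We conclude by Proposition \ref{open}.
\end{proof}

\subsection{Holomorphic convexity}
In this subsection $X=\Mscr(A)$ is affinoid, $M$ is a $\phi$-module over $A$, and $W=X^\adm$. We give $\Ocal(W)$ the topology of convergence on affinoid subdomains.

\begin{prop}\label{envelope}
Let $R$ be a commutative Banach $A$-algebra which admits a continuous homomorphism of $A$-algebras $u:\Ocal(W)\to R$. Then the image of $\Mscr(R)$ in $X$ lies in $W$.
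\end{prop}
\begin{proof}
The Banach $A$-module $M^\vee$ is a direct summand of some $c_0(I,A)$. So there are a bounded family of elements $m_i\in M^\vee$ and continuous $A$-linear forms $\lambda_i:M^\vee\to A$ with
\[\lambda_i(m)\to0,\qquad m=\sum_{i\in I}\lambda_i(m)m_i\qquad(m\in M^\vee).\]
These relations persist after base change.

Let $\Vcal$ be the bundle of invariant sections on $W$. Then $\Vcal^\vee$ is the bundle of invariant sections of $M^\vee$. The restriction of $\lambda_i$ to $\Vcal^\vee$ is a global section $v_i\in\Gamma(W,\Vcal)$. In terms of a local basis $(e_j)$ of $\Vcal$ and its dual basis $(e_j^*)$, we have $v_i=\sum_j\lambda_i(e_j^*)e_j$. Hence $v_i\to0$ in $\Gamma(W,M)$, and
\begin{equation}\label{identity}
\sum_{i\in I}v_i\otimes m_i=\id\qquad\text{in }\Gamma(W,M\otimes_{B_A}M^\vee),
\end{equation}
because locally the left hand side equals $\sum_je_j\otimes e_j^*$.

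If $P$ is a direct summand of $c_0(J,A)$, then its sections over $W$ form the corresponding summand of $c_0(J,\Ocal(W))$. Applying $u$ to the coordinates gives a continuous map $\Gamma(W,P)\to P\hot_AR$, which commutes with continuous $A$-linear maps between such modules. We apply this to $M$, $\beta^*M$ and $M\otimes M^\vee$. We find that the elements $u(v_i)\in M_R$ are invariant, and \eqref{identity} gives $\sum u(v_i)\otimes m_i=\id$. A sufficiently large finite partial sum is then an automorphism of $M_R$. Thus $M_R$ is generated by invariant elements.

The same holds for $M_R^\vee$. By Lemma \ref{basis}, $M$ is admissible at the image of each point of $\Mscr(R)$.
\end{proof}

The passage from convexity to an exhaustion is the classical argument with analytic polyhedra; compare \cite{MP} for the non-archimedean notions.

\begin{proof}[Proof of Theorem $\ref{thmA}$ {\rm (ii)}]
Let $\Omega\subset W$ be compact and non-empty, and put
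\[\widehat\Omega=\{x\in W\mid |f(x)|\leq\sup\nolimits_\Omega|f|\text{ for all }f\in\Ocal(W)\}.\]
Let $R$ be the separated completion of $\Ocal(W)$ for the seminorm $\sup_\Omega$. The set $\widehat\Omega$ is closed in $W$ and lies in the image of $\Mscr(R)$. By Proposition \ref{envelope} this image is a compact subset of $W$. So $\widehat\Omega$ is compact.

Choose an open set $W'\supset\widehat\Omega$ whose closure in $X$ lies in $W$. For every point $y$ of the compact set $\overline{W'}\smallsetminus W'$ there is $f\in\Ocal(W)$ with $\sup_\Omega|f|<|f(y)|$. After replacing $f$ by some $p^af^b$, the number $1$ lies strictly between these two values. We thus find $f_1,\dots,f_m\in\Ocal(W)$ with $\max_j|f_j|<1$ on $\Omega$ and $\max_j|f_j|>1$ on $\overline{W'}\smallsetminus W'$. Then
\[U=\{x\in W'\mid |f_j(x)|\leq1\text{ for all }j\}\]
is a compact neighborhood of $\Omega$.

Write $\boldB$ for the closed unit disc. The graph of $(f_1,\dots,f_m)$ embeds $U$ as a Zariski closed subspace of the open subspace $W'\times\boldB^m$ of $X\times\boldB^m$. Its image is compact, so $U\to X\times\boldB^m$ is a closed immersion. Hence $U$ is affinoid and $A[f_1,\dots,f_m]$ is dense in $\Ocal(U)$. In particular $\Ocal(W)\to\Ocal(U)$ has dense image.

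As $A$ has a countable dense subset, $X$ is metrizable, and $W$ is a union of compact sets $\Omega_1,\Omega_2,\dots$. We obtain $U_n$ by applying the construction to $\Omega_n\cup U_{n-1}$.
\end{proof}

\begin{cor}\label{hartogs}
Let $U\subset X^\adm$ be an open subspace of the adic space $X$ which is a countable union of affinoids. If $A\to\Ocal(U)$ is bijective, then $X^\adm=X$.
\end{cor}
\begin{proof}
By the open mapping theorem for Fr\'echet spaces, $A\to\Ocal(U)$ is a homeomorphism. Apply Proposition \ref{envelope} to $\Ocal(W)\to\Ocal(U)=A$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thmA}$ {\rm (iii)}]
We may assume that $X$ is affinoid. On a normal rigid space, functions extend uniquely across Zariski closed subsets of codimension at least two \cite[Theorem 1.6]{Lut}. So Corollary \ref{hartogs} applies.
\end{proof}

\section{Operators on Banach--Colmez spaces}

This section contains the finiteness result behind Theorem \ref{thmB}. We write $T$ for the coordinate on $\Abb^1$.

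\begin{prop}\label{pencil}
Let $Q$ and $Q'$ be vector bundles on $\FF$ with slopes $\geq0$, and put $c=\deg Q'$. Let $\iota,\mu:Q\to Q'$ be morphisms such that $\iota$ is surjective and its kernel is a trivial bundle. Then there is a set $\Sigma_0\subset\Abb^1$ of at most $c$ points with the following property. For every affinoid subdomain $\Mscr(A)\subset\Abb^1\smallsetminus\Sigma_0$, the cokernel of
\[T\iota-\mu:H^0(Q)\hot A\longrightarrow H^0(Q')\hot A\]
is a finitely generated $A$-module.
\end{prop}

We recall what we need about the abelian category $\BC$ of Banach--Colmez spaces over $C$, see \cite{Colmez} and \cite[Th\'eor\`eme 1.2 and \S7]{LeBras}.
\begin{itemize}
\item Taking $C$-points is an exact functor from $\BC$ to Banach spaces over $\Q_p$. Every object has a Dimension in $\Z_{\geq0}$, which is additive in exact sequences. The objects of Dimension zero are the finite-dimensional $\Q_p$-vector spaces; they form a Serre subcategory $\BC_0$.
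\item Taking cohomology in degree zero identifies $\BC$ with the full subcategory of $D^b({\rm Coh}\,\FF)$ of objects $G_+\oplus G_-[1]$. Here $G_+$ has slopes $\geq0$, possibly infinite, and $G_-$ has slopes $<0$. The Dimension is $\deg G_+-\deg G_-$. The skyscraper sheaf $C$ at $\infty$ corresponds to $\Gbb_a$.
\item In $\BC/\BC_0$ an object of Dimension $c$ is isomorphic to $\Gbb_a^c$. The endomorphism ring $\Cscr$ of the simple object $\Gbb_a$ is a division algebra over $\Q_p$, Colmez's skew field.
\end{itemize}

Let $\Qscr$ be the category of Banach spaces over $\Q_p$ with bounded operators modulo compact operators as morphisms. We equip its morphism spaces with the quotient norms. An operator with finite-dimensional kernel and cokernel is invertible in $\Qscr$. So taking $C$-points defines a functor $\BC/\BC_0\to\Qscr$. In particular $\Cscr$ embeds into $\End_\Qscr(C)$ and inherits a submultiplicative norm. The following estimate is in the spirit of the study of additive correspondences in \cite{Colmez}. We prove it in the form that we need.

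\begin{lem}\label{norm}
For all $\gamma\in\Cscr^\times$ we have $\|\gamma\|\,\|\gamma^{-1}\|\leq p^2$.
\end{lem}
\begin{proof}
Write $\gamma=\ell'\ell^{-1}$ with non-zero morphisms $\ell,\ell':E\to\Gbb_a$ in $\BC$, where $E$ has Dimension one. After discarding summands of Dimension zero, $E$ is indecomposable. Since it has a non-zero map to $\Gbb_a$, it is $\Gbb_a$ or it corresponds to $\Ocal(1/h)$ for some $h\geq1$. In the first case $\gamma$ is multiplication by an element of $C$, and the claim is clear.

In the second case $E(C)=\Ocal(Y)^{\phi^h=p}$, and $\ell(b)=\sum_{j=0}^{h-1}a_j\theta(\phi^jb)$ for some $a_j\in C$. The corresponding map of sheaves is surjective. Its kernel has rank $h$ and degree $0$, and it has no positive slope by the stability of $\Ocal(1/h)$. So this kernel is trivial. Hence $\ell:E(C)\to C$ is surjective with kernel of dimension $h$, and the same holds over any complete algebraically closed extension $C'$ of $C$. In particular, an element of $E(C')$ whose image under $\ell$ lies in $C$ belongs to $E(C)$.

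Define $a_n$ for all $n\in\Z$ by $a_{n+h}=a_n/p$. For $z\in C'^\flat$ with $|z^\sharp|\leq|p|$ we have
\[b(z):=\sum_{n\in\Z}p^{-n}[z^{p^{hn}}]\in E(C'),\qquad\ell(b(z))=\sum_{n\in\Z}a_n(z^{p^n})^\sharp.\]
The norm of $b(z)$ is bounded independently of $z$ and $C'$. Put $\rho=\max_n|a_n||p|^{p^n}$, and define $\rho'$ in the same way from $\ell'$. Then $|\ell'(b(z))|\leq\rho'$.

Let $w\in C$ with $|w|\leq\rho$. Consider the function $\sum a_nZ^{p^n}-w$ on the perfectoid disc $|Z|\leq|p|$ over $C$. Its Gauss norm is attained by a non-constant monomial, so it is not a unit. It therefore has a zero over some $C'$. This zero is an element $z$ as above with $\ell(b(z))=w$, and then $b(z)\in E(C)$.

The ball $\{|w|\leq\rho\}$ has a topological basis over $\Z_p$. Choosing such a preimage for each basis vector, we obtain a bounded $\Q_p$-linear section $\sigma$ of $\ell$ for which $\ell'\sigma$ maps the ball of radius $\rho$ into the ball of radius $\rho'$. The operator $\ell'\sigma$ represents $\gamma$, so $\|\gamma\|\leq p\rho'/\rho$. By symmetry $\|\gamma^{-1}\|\leq p\rho/\rho'$.
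\end{proof}

We give matrices and vectors over $\Cscr$ the maximum norm.

\begin{lem}\label{spectrum}
Let $\Ascr_0\subset\Mat_c(\Cscr)$ be a commutative $\Q_p$-subalgebra which contains the inverse of each of its elements that is invertible in $\Mat_c(\Cscr)$. Let $\Ascr$ be its completion. Then $\Mscr(\Ascr)$ has at most $c$ points.
\end{lem}
\begin{proof}
We may assume that $c\geq1$. For $f\in\Ascr_0$, the matrix $f-t$ is invertible for all but at most $c$ values of $t\in\Q_p$, because the kernels of these matrices are independent subspaces of $\Cscr^c$.

Suppose that $x_0,\dots,x_c\in\Mscr(\Ascr)$ are distinct. Any two of them are separated by the absolute value of an element of $\Ascr_0$, which we can make invertible by adding a small constant. A general monomial $f$ in these elements has pairwise distinct non-zero absolute values at the $x_i$. After replacing $f$ by a power, we can choose $s_i,t_i\in\Q_p^\times$ such that $f-s_i$ and $f-t_i$ are invertible, the intervals $J_i=[|s_i|,|t_i|]$ are disjoint, and $|f(x_i)|\in J_i$. Put
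\[g_i=t_if\,(f-s_i)^{-1}(f-t_i)^{-1}.\]
On $\Mscr(\Ascr)$ we have $|g_i|\geq1$ where $|f|\in J_i$, and $|g_i|<1$ elsewhere. So $|g_i|$ attains its maximum $r_i\geq1$ only where $|f|\in J_i$. It follows that $\max|g_ig_j|<r_ir_j$ for $i\neq j$. By the spectral radius formula there is $\epsilon<1$ such that, for all large $n$,
\[\|(g_ig_j)^n\|\leq(\epsilon r_ir_j)^n\quad(i\neq j),\qquad\|g_i^{2n}\|\geq r_i^{2n}.\]

Choose a column $w_i$ of $g_i^n$ with $\|g_i^nw_i\|\geq r_i^{2n}$. The $c+1$ vectors $w_j\in\Cscr^c$ satisfy a non-trivial relation $\sum_jw_j\gamma_j=0$ with $\gamma_j\in\Cscr$. Take $i$ such that $r_i^n\|\gamma_i\|$ is maximal, and multiply the relation by $g_i^n$. Using Lemma \ref{norm} for the first inequality, we get
\[p^{-2}r_i^{2n}\|\gamma_i\|\leq\|g_i^nw_i\gamma_i\|\leq\max_{j\neq i}\|(g_ig_j)^n\|\,\|\gamma_j\|\leq\epsilon^nr_i^{2n}\|\gamma_i\|.\]
This is impossible for large $n$.
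\end{proof}

\begin{proof}[Proof of Proposition $\ref{pencil}$]
Put $H=H^0(Q')$. The map $\iota:H^0(Q)\to H$ is surjective with finite-dimensional kernel. Let $\sigma$ be a continuous section and let $a=\mu\sigma\in\End(H)$. As $(T\iota-\mu)\sigma=T-a$, it suffices to treat the cokernel of $T-a$ on $H\hot A$.

The class of $a$ in $\End_\Qscr(H)$ is the image of the endomorphism $\mu\iota^{-1}$ in $\BC/\BC_0$. So it lies in $\Mat_c(\Cscr)$ under a suitable isomorphism $H\cong C^c$ in $\Qscr$. Let $\Ascr_0$ be the algebra of all $f(a)g(a)^{-1}$, where $f,g\in\Q_p[T]$ and $g(a)$ is invertible in $\Mat_c(\Cscr)$. Its completion $\Ascr$ is a closed subalgebra of $\End_\Qscr(H)$. Let $\Sigma_0$ be the image of the map $\Mscr(\Ascr)\to\Abb^1$ defined by $a$. By Lemma \ref{spectrum} it has at most $c$ points.

If $\Mscr(A)$ avoids $\Sigma_0$, then $T-a$ vanishes nowhere on $\Mscr(\Ascr\hot A)$ and is therefore a unit in $\Ascr\hot A$. Lift its inverse to $b\in\End(H)\hot A$. Then $(T-a)b-1$ lies in the completed tensor product of the space of compact operators with $A$. As an operator on $H\hot A$ it is a sum $k_0+k_1$, where $\|k_1\|<1$ and $k_0$ takes values in $H_0\otimes A$ for a finite-dimensional subspace $H_0\subset H$. Since $1+k_1$ is invertible, $H_0$ generates the cokernel of $T-a$.
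\end{proof}

\section{Families over curves}

\subsection{The projective line}
Let $X$ be projective over $\Q_p$ and let $\Ncal$ be a $\phi$-module on $X$. As $B$ and $B'$ are strongly noetherian, GAGA applies over them \cite[II.9.4, II.9.5]{FK}. So $\Ncal$ comes from a vector bundle on the scheme $X_B$ with the same cohomology, and $\Phi$ is algebraic. By flat base change the finite $B$-modules $H^i(X,\Ncal)$ carry isomorphisms $\Phi$. They are thus coherent sheaves on $\FF$, which gives a meaning to \eqref{defc}.

If $X$ is a curve and $z\in X^\adm$ is a smooth rigid point, then
\begin{equation}\label{twist}
c(X,\Ncal(nz))=c(X,\Ncal)\qquad(n\in\Z),
\end{equation}
because the quotient of two successive twists is $\Ncal_z$, which has degree zero on $\FF$.

\begin{prop}\label{line}
Let $\Ecal$ be a $\phi$-module on $\Pbb^1$ which is admissible at $T=\infty$. Then $\Sigma(\Ecal)$ is finite and $\#\Sigma(\Ecal)\leq c(\Pbb^1,\Ecal)$.
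\end{prop}
\begin{proof}
In this proof twists are by multiples of the point $T=\infty$. Choose $n$ with $H^1(\Pbb^1,\Ecal^\vee(n-1))=0$, and put
\[G'=H^0(\Pbb^1,\Ecal^\vee(n-1)),\qquad G=H^0(\Pbb^1,\Ecal^\vee(n)).\]
These $B$-modules are torsion free, so they are vector bundles on $\FF$. The quotient $G/G'$ is the fiber of $\Ecal^\vee$ at $T=\infty$ and hence is trivial. For $m\gg0$ the bundle $G$ embeds into the sections of $\Ecal^\vee(n)/\Ecal^\vee(-m)$. These form a successive extension of trivial bundles on $\FF$, hence a trivial bundle. So $G$ and $G'$ have slopes $\leq0$.

Let $Q$ and $Q'$ be the duals of $G$ and $G'$. Let $\iota,\mu:Q\to Q'$ be dual to the inclusion and to multiplication by $T$. The hypotheses of Proposition \ref{pencil} hold. By Serre duality $Q=H^1(\Pbb^1,\Ecal(-n-2))$, while the corresponding $H^0$ vanishes. So $\deg Q'=\deg Q=c(\Pbb^1,\Ecal)$ by \eqref{twist}.

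Our choice of $n$ gives the standard (Beilinson) resolution
\[0\longrightarrow G'\otimes\Ocal_{\Pbb^1}(-1)\longrightarrow G\otimes\Ocal_{\Pbb^1}\longrightarrow\Ecal^\vee(n)\longrightarrow0.\]
It is functorial and hence compatible with $\Phi$. Dualizing and restricting to an affinoid $U=\Mscr(A)\subset\Abb^1$, we obtain an exact sequence of $\phi$-modules
\[0\longrightarrow\Ecal(U)\longrightarrow Q\hot A\xrightarrow{\ T\iota-\mu\ }Q'\hot A\longrightarrow0.\]
As $\det Q\cong\det Q'$, the determinant of $\Ecal(U)$ is admissible. As $H^1(Q)=0$, the module $H^1_\phi(\Ecal(U))$ is the cokernel considered in Proposition \ref{pencil}. If $U$ avoids $\Sigma_0$, then $\Ecal(U)$ is admissible by Proposition \ref{crit}. Thus $\Sigma(\Ecal)\subset\Sigma_0$.
\end{proof}

\subsection{Determinants}
To define local multiplicities we regard the sections of $\Ncal$ over an affinoid curve as a bundle of infinite rank on $\FF$. Its determinant is constructed as in the theory of loop groups \cite{SW}.

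A \emph{Banach $\phi$-module} is a Banach $B$-module $P$ with an isomorphism
\[\Phi:P\hot_{B,\alpha}B'\longrightarrow P\hot_{B,\beta}B'.\]
A \emph{basis} of $P$ is an isomorphism $P\cong c_0(I,B)$. An operator between modules with bases is compact if and only if the rows of its matrix tend to zero uniformly. So applying a bounded $\Q_p$-linear map such as $s$ to all entries preserves both bounded and compact operators. For compact $k$ we have the Fredholm determinant $\det(1+k)$. It is multiplicative, invariant under conjugation and compatible with base change, see \cite{Serre} and \cite[\S2]{Buzzard}.

\begin{defn}
A Banach $\phi$-module $P$ is \emph{constant} if it has a basis in which $\Phi=1$. It is \emph{of Fredholm type} if it has a basis in which $\Phi-1$ is compact. In that case let $\det P$ be the line bundle on $\FF$ given by $B$ and $\det\Phi\in B'^\times$, and put $c(P)=-\deg\det P$.
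\end{defn}

Vector bundles on $\FF$ are of Fredholm type. Admissible $\phi$-modules over an affinoid algebra are constant.

\begin{lem}\label{det}
{\rm (i)} Up to isomorphism, $\det P$ does not depend on the basis.\\
\noindent{\rm (ii)} Let $0\to P_1\to P\to P_2\to0$ be an exact sequence of Banach $\phi$-modules, with $P_1$ of Fredholm type and $P_2$ constant. Then $P$ is of Fredholm type and $c(P)=c(P_1)$.
\end{lem}
\begin{proof}
(i) Let $\Phi_1$ and $\Phi_2$ be the matrices in two such bases, and let $g$ be the change of basis, so that $\beta(g)\Phi_1=\Phi_2\alpha(g)$. Then $\beta(g)-\alpha(g)$ is compact. By \eqref{fund} the matrix
\[g_0=g-s\big(\beta(g)-\alpha(g)\big)\]
has entries in $\Q_p$, and $g-g_0$ is compact. The same construction applied to $g^{-1}$ yields an inverse of $g_0$ modulo compact operators over $\Q_p$. So $g_0$ has finite-dimensional kernel and cokernel. Its index is zero, since over $C$ it is a compact perturbation of the isomorphism $\theta(g)$. After adding an operator of finite rank over $\Q_p$, we may assume that $g_0$ is invertible.

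Now $\Delta=\det(g_0^{-1}g)\in B^\times$ is defined. Taking determinants in
\[\beta(g_0^{-1}g)\,\Phi_1=(g_0^{-1}\Phi_2g_0)\,\alpha(g_0^{-1}g)\]
gives $\beta(\Delta)\det\Phi_1=\det\Phi_2\cdot\alpha(\Delta)$. So $\Delta$ is an isomorphism between the two line bundles.

(ii) The sequence splits over $B$. In the resulting basis $\Phi=\left(\begin{smallmatrix}1+k&b\\0&1\end{smallmatrix}\right)$ with $k$ compact. Put $z=s(b)$. The change of basis $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ replaces $b$ by
\[(1+k)\alpha(z)+b-\beta(z)=k\alpha(z),\]
which is compact. The determinant of the new matrix is $\det(1+k)$.
\end{proof}

\subsection{Counting the non-admissible points}
All curves below are reduced and of pure dimension one. The boundary of an affinoid curve is its Shilov boundary. We also use that a finite union of affinoid subdomains of a separated curve is affinoid unless it contains a projective irreducible component \cite{FM}.

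\begin{prop}\label{affinoid}
Let $\Ncal$ be a $\phi$-module on an affinoid curve $X$ whose Shilov boundary lies in $X^\adm$. Then $\Sigma(\Ncal)$ is finite and $\Ncal(X)$ is of Fredholm type. The integer
\[c(X,\Ncal):=c(\Ncal(X))\]
is zero if $\Sigma(\Ncal)$ is empty, and positive otherwise.
\end{prop}
\begin{proof}
Noether normalization gives a finite morphism $f:X\to\boldB$. It is flat because $X$ is reduced and of pure dimension one. The preimage of the Gauss point is the Shilov boundary. So the compact set $f(\Sigma(\Ncal))$ misses the Gauss point and meets only finitely many residue classes. After composing $f$ with a non-constant monic polynomial in $\Z_p[T]$ whose reduction vanishes on these classes, we have $f(\Sigma(\Ncal))\subset\{|T|<1\}$.

By Lemma \ref{push}, $f_*\Ncal$ is admissible on the circle $|T|=1$. It has an invariant basis there, since $\Q_p\langle T^{\pm1}\rangle$ is a principal ideal domain. We use this basis to glue $f_*\Ncal$ to the trivial $\phi$-module on $|T|\geq1$. The result is a $\phi$-module $\Ecal$ on $\Pbb^1$, of rank $e$ say, with $\Sigma(\Ecal)=f(\Sigma(\Ncal))$. By Proposition \ref{line} this set is finite, and hence so is $\Sigma(\Ncal)$.

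For $n\gg0$ we have $H^1(\Pbb^1,\Ecal(n))=0$, and the \v Cech complex of the two discs gives an exact sequence
\[0\to H^0(\Pbb^1,\Ecal(n))\to\Ncal(X)\to\big(\Q_p\langle T^{\pm1}\rangle/T^n\Q_p\langle T^{-1}\rangle\big)^e\hot B\to0.\]
By Lemma \ref{det} and \eqref{twist}, $\Ncal(X)$ is of Fredholm type and $c(X,\Ncal)=c(\Pbb^1,\Ecal)$. If $\Sigma(\Ncal)\neq\emptyset$, this number is positive by Proposition \ref{line}. If $\Sigma(\Ncal)=\emptyset$, then $\Ncal(X)$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thmB}$]
(i) The affinoid case is part of Proposition \ref{affinoid}. In the projective case the open set $X^\adm$ is not empty, so it contains a smooth rigid point $z$. Choose a finite morphism $f:X\to\Pbb^1$ whose only pole is $z$. It is flat, and we conclude by Lemma \ref{push} and Proposition \ref{line}.

(ii) If $\Sigma$ is empty, then $\Ncal=\Vcal\hot B$ and $c(X,\Ncal)=0$. Assume that $\Sigma$ is not empty. Choose pairwise disjoint affinoid neighborhoods $U_x$ of the points $x\in\Sigma$. As $x$ is not a boundary point of $X$, it is not a boundary point of $U_x$. So Proposition \ref{affinoid} applies to $U_x$, and we put
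\[m_x=c(U_x,\Ncal)\geq1.\]
Let $U$ be the union of the $U_x$. The complement of its interior is a compact subset of $X^\adm$, which we cover by finitely many affinoid subdomains of $X^\adm$. Their union $U'$ is affinoid, and $X=U\cup U'$.

Suppose first that $X$ is affinoid. In the exact sequence
\begin{equation}\label{MV}
0\longrightarrow\Ncal(X)\longrightarrow\bigoplus_{x\in\Sigma}\Ncal(U_x)\oplus\Ncal(U')\longrightarrow\Ncal(U\cap U')\longrightarrow0
\end{equation}
the modules $\Ncal(U')$ and $\Ncal(U\cap U')$ are constant. By Lemma \ref{det} we may compute $c$ of the middle term either from this sequence or from the direct sum. This gives $c(X,\Ncal)=\sum m_x$. Applying this equality to $U_x$ in place of $X$ shows that $m_x$ does not change when we shrink $U_x$. So $m_x$ depends only on the germ at $x$, in the projective case as well.

Now let $X$ be projective. We shrink the $U_x$ so that they avoid $z$, and replace $\Ncal$ by $\Ncal(nz)$ with $n\gg0$. This changes neither $\Sigma$ nor the $m_x$, and by \eqref{twist} it does not change $c(X,\Ncal)$. Now $H^1(X,\Ncal)=0$. So \eqref{MV} is exact, and $\Ncal(X)$ is a vector bundle on $\FF$ of degree $-c(X,\Ncal)$. We conclude as before.
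\end{proof}

\begin{rem}
For an arbitrary $\phi$-module on an affinoid curve it follows that every connected component of $\Sigma(\Ncal)$ which avoids the Shilov boundary is an isolated point. Indeed, $\Sigma(\Ncal)$ is compact and the boundary is finite. So such a component lies in an open and closed subset $\Sigma_1$ of $\Sigma(\Ncal)$ which avoids the boundary. Theorem \ref{thmB} applies to a small affinoid neighborhood of $\Sigma_1$.
\end{rem}

\begin{proof}[Proof of Corollary $\ref{corC}$]
(i) Suppose that $X^\adm$ is not empty, and choose a rigid point $z$ in it. Every rigid point $y$ of $X$ lies on an irreducible projective curve through $z$. By Theorem \ref{thmB} (i), $y$ is in the closure of $X^\adm$. The claim follows, as rigid points are dense.

(ii) By Theorem \ref{thmB} the stated condition is equivalent to $Z\subset X^\adm$. By induction it remains to show that $X^\adm=X$ whenever $n=\dim X\geq2$ and $X^\adm$ contains a hyperplane section $H$.

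Choose a finite linear projection $f:X\to\Pbb^n$ such that $H$ is the preimage of the hyperplane at infinity. It is flat because $X$ is smooth. By Lemma \ref{push}, $\Sigma(f_*\Ncal)$ is a compact subset of $\Abb^n$. After scaling, it lies in the open unit polydisc. So $f_*\Ncal$ is admissible on the subspace $U=\bigcup_i\{|T_i|=1\}$ of $\boldB^n$. Comparing Laurent expansions shows that $\Ocal(U)=\Ocal(\boldB^n)$. By Corollary \ref{hartogs}, $\Sigma(f_*\Ncal)$ is empty, and hence so is $\Sigma(\Ncal)$.
\end{proof}

\section{A remark on semi-stable representations}

Let $K=\Q_p$ and let $k\geq4$ be even. Consider the characters
\[\delta_1(t)=|t|^{-(k-2)/2},\qquad\delta_2(t)=t^{1-k}|t|^{-k/2}\]
of $\Q_p^\times$, and the associated $(\phi,\Gamma)$-modules $\Rscr(\delta_i)$ of rank one. By \cite{ColmezTri} the space $\Ext^1(\Rscr(\delta_2),\Rscr(\delta_1))$ has dimension two, and every non-split extension is \'etale. Up to a twist, these extensions correspond to the semi-stable representations $V_{k,\Lcal}$, where $\Lcal$ is a coordinate on the projective line of this space and $\Lcal=\infty$ gives a crystalline representation. Let
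\[0\longrightarrow\Rscr(\delta_1)\boxtimes\Ocal_{\Pbb^1}(1)\longrightarrow\Ncal_k\longrightarrow\Rscr(\delta_2)\boxtimes\Ocal_{\Pbb^1}\longrightarrow0\]
be the universal extension.

\begin{prop}
The set $\Sigma(\Ncal_k)$ is finite, contains no rigid point, and
\[\sum_{x\in\Sigma(\Ncal_k)}m_x=\frac{k-2}2.\]
If $p\geq5$ and $k\leq p+1$, it consists of $(k-2)/2$ points of multiplicity one.
\end{prop}
\begin{proof}
The line bundle on $\FF$ defined by $\Rscr(\delta)$ has degree $-v_p(\delta(p))$. So the degrees of $\Rscr(\delta_1)$ and $\Rscr(\delta_2)$ are $-u$ and $u$, where $u=(k-2)/2$. We have $H^1(\Pbb^1,\Ncal_k)=0$ and $\deg H^0(\Pbb^1,\Ncal_k)=-2u+u$. Thus $c(\Pbb^1,\Ncal_k)=u$, and the first assertion follows from Theorem \ref{thmB}.

Let $p\geq5$ and $k\leq p+1$. By \cite[Theorem 1.1]{CG} there is $\Lcal_0\in\Q$ with the following property. On each of the circles $v_p(\Lcal-\Lcal_0)=i-u$, $1\leq i\leq u$, the semi-simplified reduction of $V_{k,\Lcal}$ is a sum of two characters. Their unramified parts have parameters $\lambda^{\pm1}$, where $\lambda$ is a fixed non-zero multiple of the residue class of $p^{u-i}(\Lcal-\Lcal_0)$. So infinitely many reductions occur in every neighborhood of the Gauss point of such a circle. In a family of Galois representations over an affinoid only finitely many occur \cite[\S5.3]{Hellmann}. Hence these $u$ Gauss points lie in $\Sigma(\Ncal_k)$. By the formula there are no other points, and all multiplicities are one.
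\end{proof}

In particular the bound $\#\Sigma\leq c(X,\Ncal)$ is sharp. We end with two examples that show the limits of the other statements.

\begin{expl}
On the annulus $|p|\leq|T|\leq1$ consider the family of rank one with $\Phi=T$. Its rigid fibers with $|T|<1$ have non-zero degree. So the hypothesis on the boundary in Theorem \ref{thmB} cannot be omitted.
\end{expl}

\begin{expl}
Let $K$ be arbitrary, let $X=\Mscr(A)$ be affinoid and let $f\in K\hot A$. Let $G_K$ act on the bundle $\Ocal(1)$ on $\FF$ in such a way that its fiber at $\infty$ is $C$. Then
\[M=\{(a,b)\in(\Ocal\oplus\Ocal(1))\hot A\mid a(\infty)=f\,b(\infty)\}\]
is a family of $(\phi,\Gamma)$-modules of rank two. Its formation commutes with base change.

If $f$ is invertible in $C\hot\Hscr(x)$, then $M_x$ is an extension of $\Ocal$ by $\Ocal$, and it is admissible by \eqref{fund}. If not, every invariant element $(a,b)$ has $a=0$, since $a\in\Hscr(x)$. Then $M_x$ is not admissible.

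Taking $f\in A$, we see that the complement of the zero locus of any function is an admissible locus. So the codimension in Theorem \ref{thmA} (iii) cannot be lowered. Taking $X=\boldB$ and $f=T-t$, with $t\in\Ocal_K$ transcendental over $\Q_p$, we see that $\Sigma$ can be the single non-rigid point defined by $t$. For suitable $K$, points of every type arise in this way.
\end{expl}

\end{document}
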